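\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage{natbib}

\title{Tight Bounds on Non-Clairvoyant Vertex Cover with Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ALG}{\textsc{Alg}}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal competitive ratios for non-clairvoyant online vertex
cover with delay, for which the known bounds were $2$ and $3$. Against an
oblivious adversary, the optimal randomized ratio on general graphs is the
root $\rho_2\approx 2.382$ of $\sqrt{\rho}=\coth(\sqrt{\rho}/2)$. On bipartite
graphs it is $(e+1)/(e-1)\approx 2.164$, which is also the optimal fractional
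ratio. Deterministic algorithms cannot beat $3$. For every $k$, we also
determine the optimal randomized and deterministic ratios for set cover with
delay when each element lies in at most $k$ sets.
\end{abstract}

\section{Introduction}

In vertex cover with delay, requests appear over time on the edges of a known
graph with vertex costs. A request accrues delay cost until the algorithm buys
one of its endpoints. A purchase serves only the requests already present, so
a vertex may have to be bought many times. The algorithm is
\emph{non-clairvoyant}: it observes delay as it accrues and has no information
about future delay. \citet{ACKT20} introduced this problem and gave a
deterministic $3$-competitive algorithm. What is the best possible ratio, and
how much does randomization help?

On a single edge, the problem is TCP acknowledgment. Its optimal ratio is $2$
for deterministic algorithms \citep{DGS01} and $e/(e-1)$ for randomized
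algorithms \citep{Seiden00,KKR03}. On hypergraphs of rank $k$, whose edges have
at most $k$ vertices, it is set cover with delay \citep{CPSV18}. For that
problem, \citet{ACKT20} obtained the deterministic ratio $k+1$, the fractional
ratio $2\ln(k+1)+1$, and the randomized ratio $O(\log k\log n)$, where $n$ is
the number of edges. On graphs, none of these guarantees is below $3$.

The lower bound given by \citet{ACKT20} is the factor $2$ from TCP
acknowledgment. They also observe that online covering without delay is a
special case of the non-clairvoyant problem. The lower bound of
\citet{TZ26} for online vertex cover therefore extends the factor $2$ to
randomized and fractional algorithms, even on bipartite graphs. To our
knowledge, the deterministic, randomized and fractional ratios were each known
only to lie in $[2,3]$.

\paragraph{Our results.}
We find all three ratios. Let $\beta=(e+1)/(e-1)$, and let $\rho_k$ be the
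unique $\rho>1$ such that
\begin{equation}
\label{eq:rho}
\int_0^1\frac{k}{\rho-u^k}\,du=1.
\end{equation}
The integral decreases continuously from $\infty$ to $0$ as $\rho$ ranges over
$(1,\infty)$, so $\rho_k$ is well defined. We have $\rho_1=e/(e-1)$ and
$k<\rho_k<k+1$. For $k=2$, equation~\eqref{eq:rho} becomes
$\sqrt\rho=\coth(\sqrt\rho/2)$. Theorems~\ref{thm:upper}--\ref{thm:det},
together with the deterministic algorithm of \citet{ACKT20}, give the following
optimal ratios.
\begin{center}
\begin{tabular}{lccc}
\hline
 & bipartite graphs & general graphs & rank $k\geq 2$\\
\hline
randomized & $\beta\approx 2.164$ & $\rho_2\approx 2.382$ & $\rho_k$\\
deterministic & $3$ & $3$ & $k+1$\\
\hline
\end{tabular}
\end{center}
The optimal fractional ratio is $\beta$ on both bipartite and general graphs.
The algorithms allow arbitrary vertex costs, and the lower bounds use unit
costs. The same randomized and fractional ratios are optimal for online
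prize-collecting vertex cover.

\paragraph{Algorithm and proof ideas.}
Our algorithms follow the primal--dual treatment of TCP acknowledgment by
\citet{BJN07}, with the dual program of \citet{ACKT20}. The difficulty is to
correlate the purchases at the two ends of a request whatever its release
time. We give each vertex one random threshold for the whole run. At each
endpoint, a request spends its delay on the lowest thresholds under which that
endpoint has not yet served it. This rule makes the dual feasible and permits
any coupling of the thresholds. We use independent thresholds in general. On
bipartite graphs we use opposite thresholds on the two sides, as \citet{WW15}
do without delay.

The general lower bound hides a small cover by repeatedly joining clusters of
vertices under random cyclic shifts. Each new edge then looks almost like a
tuple of independent vertices, so correlating purchases is of almost no use.
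On a known bipartite graph the sides cannot be hidden. There, each vertex
follows a random walk that decides whether the offline solution buys it. We
choose the delays so that no online purchase is profitable in expectation.

\paragraph{Relation to online vertex cover.}
Our bipartite lower bound uses two existing devices. Random walks with
staggered starts, which take opposite steps on the two sides and are joined
when they first visit complementary levels, come from the optimal blueprints
of \citet{AJX26b}; see also \citet{AJX26a}. Concealing such a structure from an
online covering algorithm by a random shift, with batches of edges between
labels that share a suffix, is due to \citet{TZ26}. Instances in which every
edge must be covered cannot give a ratio above $2$. We go further by adding
edges that the offline solution sometimes leaves uncovered, and by bounding the
expected future delay at each vertex. The proof is self-contained.

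\paragraph{Results in related settings.}
\citet{BV25} study online prize-collecting set cover. \citet{BKK26} show that
$1/\beta$ is the optimal ratio for online fractional matching in $3$-uniform
hypergraphs. That is a packing problem, and its hardness does not by itself
transfer to covering. \citet{LRL26} obtain the ratios $k+1$ and
$1/(1-e^{-1/k})$ in polynomial time for a different objective, in which each
service pays only the largest delay among its requests.

Our bounds are tight in the non-clairvoyant model defined below. The
algorithms also apply when delay functions are announced in advance, but the
optimal ratios in that clairvoyant model remain open.

\section{Preliminaries}

The algorithm is given a hypergraph $(V,E)$ of rank $k$ with costs $c_v>0$. An
input $\sigma$ is a finite set of requests. Request $j$ has an edge
$F_j\in E$, a release time $r_j$, and a locally integrable delay rate
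$d_j\colon[r_j,\infty)\to[0,\infty)$. Buying $v$ at time $t$ costs $c_v$ and
serves every request $j$ with $v\in F_j$ and $r_j\leq t$. A released request is
\emph{pending} until it is served, and costs $d_j(t)$ per unit time while it
is pending. It may stay pending forever. We minimize the sum of the buying and
delay costs.

At time $t$, the algorithm knows each released request and its delay rate up
to time $t$.\footnote{This includes requests that have already been served.
The randomized algorithm of \citet{ACKT20} uses the same information, since it
simulates a fractional algorithm in the background. Withholding this
information leaves our lower bounds intact, but our randomized algorithms use
it.}
An algorithm is $\Gamma$-competitive if
$\E[\ALG(\sigma)]\leq\Gamma\cdot\OPT(\sigma)$ for every fixed input $\sigma$,
where $\OPT(\sigma)$ is the least offline cost. Our lower bounds hold even if
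an additive constant depending on the hypergraph is allowed.

\paragraph{Fractional relaxation.}
A fractional solution buys each vertex $v$ according to a measure $\mu_v$ on
the time axis, at cost $c_v$ per unit. At time $t$, request $j$ incurs delay at
rate
$$
d_j(t)\Bigl(1-\sum_{v\in F_j}\mu_v([r_j,t])\Bigr)_+,
$$
where $(a)_+=\max\{a,0\}$. By the union bound, the expected purchases of a
randomized algorithm form a fractional algorithm of no greater cost. We use the
following form of weak duality from \citet{ACKT20}.

\begin{lemma}
\label{lem:dual}
Let $y_j$ be measurable functions with $0\leq y_j(t)\leq d_j(t)$. Suppose that,
for every vertex $v$ and time $s$,
\begin{equation}
\label{eq:dual}
\sum_{j:\,v\in F_j,\ r_j\leq s}\ \int_s^\infty y_j(t)\,dt\leq c_v.
\end{equation}
Then every fractional solution costs at least
$\sum_j\int_{r_j}^\infty y_j(t)\,dt$.
\end{lemma}

\begin{proof}
For every $j$ and $t\geq r_j$,
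$$
y_j(t)\leq d_j(t)\Bigl(1-\sum_{v\in F_j}\mu_v([r_j,t])\Bigr)_+
+y_j(t)\sum_{v\in F_j}\mu_v([r_j,t]).
$$
Integrate over $t$ and sum over $j$. The first terms give the delay cost. In
the second terms, the coefficient of $\mu_v(ds)$ is the left side
of~\eqref{eq:dual}, so their total is at most the buying cost.
\end{proof}

\paragraph{The prize-collecting problem.}
Our main lower bounds are proved for a simpler problem. In round
$t=1,2,\ldots$, the adversary announces a penalty $\pi_t(F)\geq0$ for each edge
$F$. The algorithm chooses $S_t\supseteq S_{t-1}$, starting from
$S_0=\emptyset$. It pays for the added vertices, and pays $\pi_t(F)$ for every
$F$ disjoint from $S_t$. It is not told the number of rounds. A fractional
algorithm instead keeps a nondecreasing vector $x^{(t)}$, with $x^{(0)}=0$, and
pays the penalties $\pi_t(F)(1-\sum_{v\in F}x^{(t)}_v)_+$.

\begin{lemma}
\label{lem:reduction}
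Fix a hypergraph and a finite family $\Sigma$ of prize-collecting inputs, each
with positive optimum. Suppose that every randomized prize-collecting algorithm
has $\E[\ALG(\sigma)]\geq\Gamma\cdot\OPT(\sigma)$ for some $\sigma\in\Sigma$.
Then no randomized algorithm for the delay problem on this hypergraph has ratio
below $\Gamma$. This holds even with an additive constant, and even if all
requests must eventually be served. The same statement holds for fractional
algorithms.
\end{lemma}

\begin{proof}
Release one request on each edge $F$ at time $0$. Its delay rate is $\pi_t(F)$
during $(t-1,t]$ for each round $t$, and is zero at all other times. Let $S_t$
be the set of vertices that a delay algorithm buys during $[0,t]$. This set
depends only on the first $t$ rounds and the algorithm's random choices. If
$F\cap S_t=\emptyset$, the request on $F$ incurs the whole penalty $\pi_t(F)$.
We thus obtain a prize-collecting algorithm whose cost is at most that of the
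delay algorithm. The fractional case is identical. An offline prize-collecting
solution can be bought at time $0$, with the same total cost.

Repeat this simulation in disjoint time intervals, releasing new requests each
time. Purchases made before an interval do not serve its requests. Once the
earlier inputs are fixed, the delay algorithm therefore induces a
prize-collecting algorithm in interval $i$, for which we choose a hard input
$\sigma_i\in\Sigma$. The expected online cost is at least
$\Gamma\sum_i\OPT(\sigma_i)$. The offline cost is at most
$\sum_i\OPT(\sigma_i)+\sum_v c_v$, where the last term serves all remaining
requests at the end. Since $\Sigma$ is finite, $\sum_i\OPT(\sigma_i)$ grows
without bound.
\end{proof}

The first paragraph of this proof also shows that every $\Gamma$-competitive
delay algorithm yields a $\Gamma$-competitive prize-collecting algorithm.

\section{Optimal Algorithms}

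One procedure gives all of our upper bounds.

\begin{theorem}
\label{thm:upper}
Non-clairvoyant vertex cover with delay admits
\begin{enumerate}
\item a randomized $\rho_k$-competitive algorithm on hypergraphs of rank $k$;
\item a randomized $\beta$-competitive algorithm on bipartite graphs; and
\item a fractional $\beta$-competitive algorithm on general graphs.
\end{enumerate}
\end{theorem}

\subsection{The Sweeping Procedure}

Let $\varphi\colon[0,1]\to[0,1]$ be a continuously differentiable increasing
bijection. Each vertex $v$ draws a threshold $\theta_v\in(0,1]$ with
distribution function $\varphi$. We specify $\varphi$ and the joint
distribution of the thresholds later.

For each request $j$ and each $v\in F_j$, we maintain a set
$U_{v,j}\subseteq(0,1]$, which equals $(0,1]$ at time $r_j$. Define
$$
h_{v,j}=\inf\bigl(U_{v,j}\cup\{1\}\bigr)
\qquad\text{and}\qquad
x_{v,j}=\varphi(h_{v,j}).
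$$
Request $j$ is \emph{active} from its release until a quantity $p_j$ becomes
zero. For part~1 of the theorem we use the first of the following definitions,
and for parts~2 and~3 we use the second:
\begin{equation}
\label{eq:p}
p_j=\prod_{v\in F_j}(1-x_{v,j}),
\qquad\qquad
p_j=\Bigl(1-\sum_{v\in F_j}x_{v,j}\Bigr)_+.
\end{equation}
In either case, all the sets $U_{v,j}$ of an active request are nonempty.

At each $v\in F_j$, an active request $j$ \emph{drives} a cursor located at
$h_{v,j}$. Requests with the same location at $v$ share one cursor. A cursor at
$v$ moves to the right at speed $\sum_j d_j(t)/c_v$, where the sum is over the
requests that drive it. Every point that it moves onto is \emph{swept}: it is
deleted from $U_{v,i}$ for all released requests $i$ with $v\in F_i$. The
algorithm buys $v$ each time $\theta_v$ is swept at $v$.

The motion of the cursors is well defined. Suppose that, at a release time,
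the sets $U_{v,j}$ at $v$ are finite unions of intervals $(a,b]$. Their
endpoints cut $(0,1]$ into finitely many cells. Until the next release, the
part of each cell swept since that time is an initial segment. An active
request drives the cursor in the first unfinished cell among those that made up
its set. This assignment changes only when a cell is finished or a request
becomes inactive, which happens finitely often. The sets remain finite unions
of such intervals. The motion depends only on past delay rates, and not on the
thresholds.

\paragraph{An example.}
Suppose that request $1$ has swept $(0,1/2]$ at $v$ when request $2$ is
released, and then goes on to sweep $(1/2,3/4]$. At this point,
$U_{v,1}=(3/4,1]$ and $U_{v,2}=(0,1/2]\cup(3/4,1]$. If request $2$ now accrues
delay, its cursor starts at $0$. On reaching $1/2$ it jumps to $3/4$, since
under every threshold in between, request $2$ has already been served.

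\subsection{Analysis}

Let $y_j(t)=d_j(t)$ while $j$ is active, and let $y_j(t)=0$ afterwards.

\begin{lemma}
\label{lem:feasible}
The functions $y_j$ satisfy~\eqref{eq:dual}.
\end{lemma}

\begin{proof}
Fix $v$ and $s$, and let $J=\{j:v\in F_j,\ r_j\leq s\}$. A cursor at $v$ that
is driven by some $j\in J$ sweeps only points of $U_{v,j}$. Such a point has
not been swept since time $r_j\leq s$. Hence, after time $s$, each point of
$(0,1]$ is swept at most once by a cursor that is then driven by a member of
$J$. These cursors therefore travel a total distance of at most $1$. Their
total speed at time $t$ is at least $\sum_{j\in J}y_j(t)/c_v$.
\end{proof}

\begin{lemma}
\label{lem:cost}
Suppose that each request $j$ incurs expected delay at rate at most $d_jp_j$,
and that every active request satisfies
\begin{equation}
\label{eq:local}
p_j+\sum_{v\in F_j}\varphi'(h_{v,j})\leq\Gamma.
\end{equation}
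Then the algorithm is $\Gamma$-competitive.
\end{lemma}

\begin{proof}
Sweeping $(a,b]$ at $v$ causes a purchase with probability
$\varphi(b)-\varphi(a)$. The expected buying cost therefore grows at rate
$\sum_j y_j(t)\sum_{v\in F_j}\varphi'(h_{v,j})$. Inactive requests have
$p_j=0$, so the expected delay cost grows at rate at most $\sum_j y_j(t)p_j$.
By~\eqref{eq:local}, the expected total cost is at most
$\Gamma\sum_j\int y_j(t)\,dt$. Lemmas~\ref{lem:dual} and~\ref{lem:feasible}
bound this by $\Gamma\cdot\OPT$.
\end{proof}

\subsection{Proof of the Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If request $j$ is pending, then for every $v\in F_j$ we have
$\theta_v\in U_{v,j}$, and hence $\varphi(\theta_v)>x_{v,j}$.

For part~1, let $\varphi$ be the inverse of the function
$$
x\longmapsto\int_0^x\frac{k}{\rho_k-(1-w)^k}\,dw.
$$
By~\eqref{eq:rho}, $\varphi$ is a bijection of $[0,1]$, and it satisfies
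$\varphi'=(\rho_k-(1-\varphi)^k)/k$. Draw the thresholds independently. Request
$j$ is then pending with probability at most $p_j$. Let $m=|F_j|\leq k$. The
inequality of arithmetic and geometric means, with $k-m$ additional factors
equal to $1$, gives
$$
p_j\leq\frac1k\Bigl(k-m+\sum_{v\in F_j}(1-x_{v,j})^k\Bigr).
$$
The left side of~\eqref{eq:local} is thus at most
$(k-m+m\rho_k)/k\leq\rho_k$.

For part~2, let $\varphi(h)=(e^h-1)/(e-1)$, so that
$\varphi'=\varphi+1/(e-1)$. Draw one uniform $\xi\in(0,1)$. Set
$\theta_u=\varphi^{-1}(\xi)$ on the left side of the graph and
$\theta_v=\varphi^{-1}(1-\xi)$ on the right side. A request $j$ on $\{u,v\}$ is
pending only if $x_{u,j}<\xi<1-x_{v,j}$, an event of probability $p_j$. While
$j$ is active, the left side of~\eqref{eq:local} equals
$$
(1-x_{u,j}-x_{v,j})+x_{u,j}+x_{v,j}+\frac{2}{e-1}=\beta.
$$

For part~3, use the same $\varphi$, and buy the amount
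$\varphi(b)-\varphi(a)$ of $v$ as $(a,b]$ is swept at $v$. All of
$(0,h_{v,j}]$ has been swept since time $r_j$, so
$\mu_v([r_j,t])\geq x_{v,j}$. The fractional delay rate is therefore at most
$d_jp_j$, and the calculation from part~2 applies.
\end{proof}

\section{A Tight Lower Bound on General Graphs}

We now show that independent thresholds are optimal in every rank.

\begin{theorem}
\label{thm:general}
For every $k\geq2$ and $\rho\in(1,\rho_k)$, there is a $k$-uniform hypergraph
with unit costs on which no randomized non-clairvoyant algorithm has
competitive ratio below $\rho$.
\end{theorem}

\subsection{Proof Overview}

We construct a random prize-collecting input on $n$ vertices. Each round puts a
small penalty $\delta$ on every edge of a perfect matching. All of these edges
are covered by a hidden set of $n/k$ vertices. Nevertheless, an algorithm that
holds an $x$ fraction of the vertices misses about a $(1-x)^k$ fraction of the
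next matching. As in ski rental, the input may stop after any round. The
following lemma shows that no schedule of purchases is good for all stopping
times. Costs are measured in units of $n/k$.

\begin{lemma}
\label{lem:recurrence}
Fix $k\geq2$ and $\rho\in(1,\rho_k)$. Let $M$ be a sufficiently large integer,
and set $\delta=1/M$, $T=M^2$ and $\eta=2k/M$. There is no sequence
$0=x_0\leq\cdots\leq x_T\leq1$ such that, for all $0\leq t\leq T$,
\begin{equation}
\label{eq:recurrence}
kx_t+Y_t\leq\rho\min\{\delta t,1\}+\eta,
\qquad\text{where}\quad
Y_t=\delta\sum_{s=0}^{t-1}(1-x_s)^k.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that such a sequence exists. On $[0,1]$, define the increasing
functions
$$
g(x)=\frac{\rho-(1-x)^k}{k}
\qquad\text{and}\qquad
G(x)=\int_0^x\frac{dw}{g(w)}.
$$
Since $\rho<\rho_k$, we have $G(1)>1$.

Let $b_t=(\rho\delta t+\eta-Y_t)/k$. Then $b_0=2/M$, and
\eqref{eq:recurrence} gives $x_t\leq b_t$. Moreover,
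$$
b_{t+1}-b_t=\delta g(x_t)\in
\bigl[\delta(\rho-1)/k,\ \delta\rho/k\bigr].
$$
For large $M$, there is therefore a first index $\tau\in\{1,\ldots,T\}$ with
$b_\tau\geq1$, and it satisfies $b_\tau\leq1+\delta\rho/k$. For $t<\tau$,
monotonicity of $g$ gives
$$
G(\min\{b_{t+1},1\})-G(b_t)\leq\frac{\delta g(x_t)}{g(b_t)}\leq\delta.
$$
Summing, we obtain $\delta\tau\geq G(1)-G(2/M)$. Consequently,
$$
Y_T\geq Y_\tau=\rho\delta\tau+\eta-kb_\tau
\geq\rho G(1)-\rho G(2/M)-k-\delta\rho.
$$
We also have $M(1-x_T)^k\leq Y_T\leq\rho+\eta$, and so
$x_T\geq1-((\rho+\eta)/M)^{1/k}$. Substituting both bounds
into~\eqref{eq:recurrence} at $t=T$ yields
$$
\rho+\eta\geq\rho G(1)-\rho G(2/M)-\delta\rho
-k\Bigl(\frac{\rho+\eta}{M}\Bigr)^{1/k}.
$$
As $M\to\infty$, the left side tends to $\rho$ and the right side tends to
$\rho G(1)>\rho$, a contradiction.
\end{proof}

\subsection{The Cluster Construction}

Take $M$, $\delta$ and $T$ as in Lemma~\ref{lem:recurrence}. The hypergraph is
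the complete $k$-uniform hypergraph on $n=M^2k^{T+1}$ vertices. Before round
$t$, the vertices are partitioned into \emph{clusters} of size $N=k^t$. The
vertices of a cluster $C$ are labeled $C(a)$ for $a\in\mathbb{Z}_N$. The
\emph{color} of a vertex is its label modulo $k$. The initial clusters and
labels are arbitrary.

In round $t\leq T$, the number of clusters is a multiple of $k$ and is at least
$kM^2$. Order the clusters uniformly at random and divide them into consecutive
groups of $k$. For each group $(C_0,\ldots,C_{k-1})$, choose independent
uniform shifts $z_0,\ldots,z_{k-1}\in\mathbb{Z}_N$, and put penalty $\delta$ on
each of the edges
$$
\{C_0(a+z_0),\ldots,C_{k-1}(a+z_{k-1})\},
\qquad a\in\mathbb{Z}_N.
$$
All other penalties in this round are zero. The group is then merged into one
cluster of size $kN$, in which $C_i(a+z_i)$ receives the label
$iN+((a+i)\bmod N)$. These labels are distinct. The edges of the round form a
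perfect matching with $n/k$ edges.

\paragraph{An example.}
Let $k=2$. Each cluster is then a bipartite graph whose sides are its two color
classes. An algorithm could cover all earlier edges by holding one side of each
cluster. When two clusters are merged, the held sides are matched to each other
with probability $1/2$, and then so are the other two sides. The algorithm thus
misses a quarter of the new edges in expectation, just as if it held a random
half of the vertices.

\subsection{Analysis}

We first bound the offline cost.

\begin{lemma}
\label{lem:cluster-opt}
The first $t$ rounds have optimum at most $(n/k)\min\{\delta t,1\}$.
\end{lemma}

\begin{proof}
Buying nothing costs $\delta tn/k$. For the other bound, we claim that every
edge penalized so far lies within a cluster and has one vertex of each color.
In a merge, the color of $C_i(a+z_i)$ changes from $a+z_i$ to $a+i$ modulo $k$.
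Every new edge therefore has all $k$ colors. The change $i-z_i$ is the same
throughout $C_i$, so the old edges keep this property. Hence the $n/k$ vertices
of color $0$ cover all penalized edges.
\end{proof}

Fix a randomized prize-collecting algorithm. Let $x_t=\E[|S_t|]/n$, where the
expectation is over both the algorithm and the input.

\begin{lemma}
\label{lem:cluster-alg}
The expected cost of the first $t$ rounds is at least $(n/k)(kx_t+Y_t-\eta)$,
with $Y_t$ and $\eta$ as in Lemma~\ref{lem:recurrence}.
\end{lemma}

\begin{proof}
Condition on everything that happened before round $s$. A uniformly chosen edge
of round $s$ is distributed as $k$ independent uniform vertices, conditioned on
lying in distinct clusters. This condition fails with probability at most
$\binom{k}{2}/(kM^2)\leq k/M^2$. The edge is therefore disjoint from $S_{s-1}$
with probability at least $(1-|S_{s-1}|/n)^k-k/M^2$.

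Each vertex added in round $s$ covers only one edge of that round. By Jensen's
inequality, the expected penalty paid in round $s$ is at least
$$
\frac{\delta n}{k}\Bigl((1-x_{s-1})^k-\frac{k}{M^2}\Bigr)
-\delta n(x_s-x_{s-1}).
$$
Sum over $s\leq t$ and add the buying cost $nx_t$. In units of $n/k$, the error
terms total at most $\delta Tk/M^2+\delta k=\eta$.
\end{proof}

\subsection{Proof of the General Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\Sigma$ consist of all nonempty prefixes of all outcomes of the
construction. Suppose that some randomized algorithm satisfies
$\E[\ALG(\sigma)]<\rho\cdot\OPT(\sigma)$ for every $\sigma\in\Sigma$. Average
this inequality over the random prefix of length $t$.
Lemmas~\ref{lem:cluster-opt} and~\ref{lem:cluster-alg} then
give~\eqref{eq:recurrence} for $1\leq t\leq T$, and the case $t=0$ is
immediate. This contradicts Lemma~\ref{lem:recurrence}. The theorem follows
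from Lemma~\ref{lem:reduction}.
\end{proof}

\section{A Tight Lower Bound on Bipartite Graphs}

In this section the bipartition is known to the algorithm, and the lower bound
applies to fractional algorithms as well.

\begin{theorem}
\label{thm:bipartite}
For every $\Gamma\in(1,\beta)$, there is a bipartite graph with unit costs on
which no fractional or randomized non-clairvoyant algorithm has competitive
ratio below $\Gamma$.
\end{theorem}

\subsection{Proof Overview}

Consider a prize-collecting input with $P$ rounds, in which $\pi_t$ is
determined by the first $t$ coordinates $z_{\leq t}$ of a random sign vector
$z$. The \emph{load} of $v$ in round $t$ is
$\ell_v(t)=\sum_{F\ni v}\pi_t(F)$. If the expected remaining load of a vertex
never exceeds its cost, then an online algorithm can do no better than to pay
every penalty.

\begin{lemma}
\label{lem:no-purchase}
Suppose that all costs are $1$ and that, for every $v$ and $t$,
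\begin{equation}
\label{eq:future}
\E\Bigl[\sum_{t'=t}^P\ell_v(t')\Bigm|z_{\leq t}\Bigr]\leq1.
\end{equation}
Then every fractional algorithm has expected cost at least $\E[\Pi]$, where
$\Pi=\sum_t\sum_F\pi_t(F)$.
\end{lemma}

\begin{proof}
Dropping the positive parts and regrouping the terms gives
\begin{align*}
\ALG&\geq\Pi+\sum_v\Bigl(x_v^{(P)}-\sum_{t=1}^P\ell_v(t)\,x_v^{(t)}\Bigr)\\
&=\Pi+\sum_v\sum_{t=1}^P\bigl(x_v^{(t)}-x_v^{(t-1)}\bigr)
\Bigl(1-\sum_{t'=t}^P\ell_v(t')\Bigr).
\end{align*}
The increment $x_v^{(t)}-x_v^{(t-1)}$ is nonnegative and is determined by
$z_{\leq t}$. By~\eqref{eq:future}, every term in the double sum has
nonnegative expectation.
\end{proof}

We need an input that satisfies~\eqref{eq:future} and whose total penalty is
nearly $\beta$ times its expected optimum.

\subsection{The Random Walk Construction}

Fix an odd integer $N\geq3$, an integer $b$ with $1\leq b<N/2$, and a large
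integer $P$. We use the simple random walk on $\{0,\ldots,N\}$ that is absorbed
at both ends. By the gambler's ruin formula, a walk at position $w\leq i$ ever
visits level $i\geq1$ with probability $w/i$. Let $\tau_i$ be the number of
steps that a walk started at $1$ takes to visit $i$, with $\tau_i=\infty$ if it
never does. Define
$$
\lambda_t=\min_{1\leq i\leq N}\ i\cdot\Pr[\tau_i<t].
$$
Then $0\leq\lambda_t\leq1$, and $\lambda_t\to1$ as $t\to\infty$. Also define
$q_i=1/(i(i+1))$ for $1\leq i<N$, and $q_N=1/N$. These numbers satisfy
\begin{equation}
\label{eq:q}
\sum_{i'=i}^Nq_{i'}=\frac1i.
\end{equation}

The graph has \emph{main} vertices $L(s,a)$ and $R(s,a)$ for every start time
$s\in\{1,\ldots,P\}$ and every label $a\in\{-1,1\}^{2P}$. It contains all edges
between the $L$-vertices and the $R$-vertices. Each main vertex is also joined
to a leaf of its own.

Choose $z\in\{-1,1\}^{2P}$ uniformly at random. A main vertex $v$ with start
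time $s$ and label $a$ has position $W_v(t)=1$ for $t\leq s$. At each time
$t\in\{s+1,\ldots,2P\}$, unless it has been absorbed, it moves by $a_tz_t$ if it
is an $L$-vertex and by $-a_tz_t$ if it is an $R$-vertex. We say that $v$
\emph{enters} level $i$ at the first time $t\geq s$ with $W_v(t)=i$. In
particular, it enters level $1$ at time $s$.

For $t\leq P$, $1\leq i\leq N$ and $c\in\{-1,1\}^{2P-t}$, let $L_{t,i}(c)$ be
the set of $L$-vertices that enter level $i$ at time $t$ and whose labels have
suffix $a_{>t}=c$. Define $R_{t,i}(c)$ in the same way. These sets are
determined by $z_{\leq t}$. For fixed $z$, the vector $(a_1z_1,\ldots,a_tz_t)$
ranges over all of $\{-1,1\}^t$ as $a_{\leq t}$ does. Hence
\begin{equation}
\label{eq:size}
|L_{t,i}(c)|=|R_{t,i}(c)|
=2^t\sum_{s=1}^t\Pr[\tau_i=t-s]\geq\frac{2^t\lambda_t}{i}.
\end{equation}

A \emph{batch of weight $w$} in round $t$ is a set of edges that share a total
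penalty of $2^t\lambda_tw$ equally. If $\lambda_t=0$, round $t$ has no
penalties. Otherwise, it contains the following batches for every suffix $c$.
\begin{enumerate}
\item For $1\leq i<N$, the \emph{complementary batch}
$L_{t,i}(c)\times R_{t,N-i}(c)$ has weight $\min\{q_i,q_{N-i}\}$.
\item For $b\leq i<N/2$, the \emph{diagonal batch}
$L_{t,i}(c)\times R_{t,i}(c)$ has weight $q_i-q_{N-i}$.
\item The leaf edges of $L_{t,N}(c)$ form a \emph{leaf batch} of weight $q_N$,
and so do those of $R_{t,N}(c)$.
\end{enumerate}
The input ends after round $P$. The last $P$ coordinates of $z$ are used only
to define an offline solution.

\paragraph{An example.}
Let $N=3$ and $b=1$, so that $(q_1,q_2,q_3)=(1/2,1/6,1/3)$. There are two
complementary batches of weight $1/6$, one diagonal batch of weight $1/3$, and
two leaf batches of weight $1/3$. Their total weight is $4/3$. In the same
units, buying the vertices whose walks end at $3$ costs $2/3$. This leaves only
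diagonal edges uncovered, each with probability $1/3$. The offline cost is
$2/3+1/9=7/9$, which gives the ratio $12/7$ as $P\to\infty$.

\subsection{Analysis}

We first check that no online purchase is profitable.

\begin{lemma}
\label{lem:load}
The construction satisfies~\eqref{eq:future}.
\end{lemma}

\begin{proof}
The batches of round $t$ that meet $L_{t,i}(c)$ have total weight at most
$q_i$, and each loads the vertices of this set equally. The same holds for
$R_{t,i}(c)$. By~\eqref{eq:size}, a main vertex receives load at most $iq_i$ in
the round in which it enters level $i$. It receives no load in rounds in which
it enters no level. A leaf receives total load at most $Nq_N=1$,
so~\eqref{eq:future} holds for leaves.

Fix a main vertex $v$ and condition on $z_{\leq t}$. If $v$ entered level $N$
before time $t$, it receives no further load. Otherwise, let $i\geq1$ be the
lowest level that it did not enter before time $t$. Then $W_v(t)\leq i$, so $v$
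enters a level $i'\geq i$ with conditional probability at most $i/i'$.
By~\eqref{eq:q}, its expected load from round $t$ onwards is at most
\[
\sum_{i'=i}^N\frac{i}{i'}\cdot i'q_{i'}=1.\qedhere
\]
\end{proof}

Next we compute the total penalty.

\begin{lemma}
\label{lem:total}
For every $z$, the total penalty is $\Pi=4^PA\sum_{t=1}^P\lambda_t$, where
$$
A=\frac1b+\frac1{N-b+1}.
$$
\end{lemma}

\begin{proof}
Round $t$ has $2^{2P-t}$ suffixes, so it suffices to show that the weights for
one suffix sum to $A$. Let $m=(N+1)/2$. By~\eqref{eq:q}, the complementary and
leaf batches have total weight $2\sum_{i=m}^Nq_i=2/m$. The diagonal batches
have total weight
\[
\sum_{i=b}^{m-1}q_i-\sum_{i=m}^{N-b}q_i
=\frac1b-\frac2m+\frac1{N-b+1}.\qedhere
\]
\end{proof}

Let $\varepsilon_P$ be the probability that a walk started at $1$ is not
absorbed within $P$ steps. For fixed $N$, we have $\varepsilon_P\to0$ as
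$P\to\infty$.

\begin{lemma}
\label{lem:walk-opt}
We have $\E[\OPT]\leq4^PP(B+2\varepsilon_P)$, where
$$
B=\frac2N+\frac1b-\frac1{N-b+1}-\frac2N\sum_{i=b}^{N-b}\frac1{i+1}.
$$
\end{lemma}

\begin{proof}
Buy every main vertex $v$ with $W_v(2P)>0$. There are $2P\cdot4^P$ main
vertices, and each walk has at least $P$ steps available. The expected buying
cost is therefore at most $4^PP(2/N+2\varepsilon_P)$.

The main endpoint of an edge in a leaf batch has been absorbed at $N$, so the
edge is covered. Now consider an edge $\{u,v\}$ in another batch of round $t$.
Both walks have started by time $t$, and the two labels agree after coordinate
$t$. The walks therefore take opposite steps until one is absorbed. In a
complementary batch, $W_u+W_v=N$ from time $t$ onwards, so the edge is covered.

In a diagonal batch at level $i$, we have $W_u+W_v=2i<N$ up to the first
absorption. That absorption must be at $0$. Condition on $z_{\leq t}$, and
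extend the walks beyond time $2P$ with independent uniform signs, keeping their
steps opposite. Each walk is absorbed at $N$ with probability $i/N$, and these
two events are disjoint. In either event, the edge is covered. It is thus
uncovered with probability at most $1-2i/N$.

Since $\lambda_t\leq1$, the expected penalty paid is at most $4^PP$ times
\begin{align*}
\sum_{b\leq i<N/2}(q_i-q_{N-i})\Bigl(1-\frac{2i}{N}\Bigr)
&=\sum_{i=b}^{N-b}q_i\Bigl(1-\frac{2i}{N}\Bigr)\\
&=\frac1b-\frac1{N-b+1}-\frac2N\sum_{i=b}^{N-b}\frac1{i+1}.
\end{align*}
Adding the buying cost proves the lemma.
\end{proof}

\subsection{Proof of the Bipartite Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
Take $b=\lceil N/(e+1)\rceil$, and let $N\to\infty$ through odd integers. Then
$(N-b)/b\to e$, so $\sum_{i=b}^{N-b}1/(i+1)\to1$. It follows that
$$
NA\longrightarrow(e+1)\Bigl(1+\frac1e\Bigr)
\qquad\text{and}\qquad
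NB\longrightarrow(e+1)\Bigl(1-\frac1e\Bigr).
$$
Thus $A/B\to\beta$. Fix $N$ with $A>\Gamma B$. Since $\lambda_t\to1$ and
$\varepsilon_P\to0$, we can then fix $P$ such that
$$
A\sum_{t=1}^P\lambda_t\geq\Gamma P(B+2\varepsilon_P).
$$
By Lemmas~\ref{lem:no-purchase}--\ref{lem:walk-opt}, every fractional
prize-collecting algorithm satisfies $\E_z[\ALG]\geq\Gamma\cdot\E_z[\OPT]$.
Hence $\ALG\geq\Gamma\cdot\OPT$ for some $z$. There are finitely many inputs,
and each has positive optimum because $\Pi>0$. Lemma~\ref{lem:reduction} proves
the theorem for fractional algorithms, and therefore for randomized algorithms.
\end{proof}

\section{Deterministic Algorithms}

\citet{ACKT20} give a deterministic non-clairvoyant algorithm that is
$(k+1)$-competitive on every hypergraph of rank $k$. We finish by observing
that the usual adversary for deterministic online set cover proves it optimal.

\begin{theorem}
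\label{thm:det}
For every $k\geq2$, there is a $k$-uniform hypergraph with unit costs on which
no deterministic non-clairvoyant algorithm has ratio below $k+1$. For $k=2$,
this hypergraph is a tree.
\end{theorem}

\begin{proof}
Start with one edge $K$ of size $k$. For every nonempty $Q\subsetneq K$, add
$k$ edges, each consisting of $Q$ and $k-|Q|$ new vertices. Release a request
on every edge at time $0$.

While the algorithm has made fewer than $k$ purchases, the set $Q$ of vertices
of $K$ that it has not bought is nonempty. Moreover, the request on some edge
$F$ with $F\cap K=Q$ is still pending. Give this request delay rate $1$, and
all others rate $0$, until the next purchase. After the $k$-th purchase, set
all rates to $0$.

The sets $Q$ are nested, so one vertex covers every request that accrues delay.
If the algorithm never makes $k$ purchases, its cost is unbounded while
$\OPT\leq1$. Otherwise, let $Y$ be the total delay accrued. Then
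$\OPT\leq\min\{Y,1\}$, whereas
$$
\ALG\geq k+Y\geq(k+1)\min\{Y,1\}.
$$
Repeating with new requests makes the online cost arbitrarily large, which
rules out an additive constant.
\end{proof}

\section*{Declaration on the Use of AI Tools}

This manuscript, including its proofs, was written by an AI system.

\end{document}
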